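\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathsf{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Burchnall--Chaundy theory in infinite genus]{Operators of finite propagation and Burchnall--Chaundy theory in infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
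Let $L=-d^2/dx^2+V$, where $V$ is any continuous complex-valued function on the line. We prove that the operators of finite propagation commuting with $L$ commute with one another. Unless they are all functions of $L$, they are functions on a canonical hyperelliptic curve, in general of infinite genus, and the infimum of the propagations of the nontrivial ones is $\pi/2$ times the Beurling--Malliavin density of the branch points. For real $V$ bounded below, nontrivial operators exist precisely when $L$ is reflectionless and its band edges have finite density. We compute the effect on the curve of a Darboux-type transformation of any finite or infinite order. We also prove a converse: potentials whose curves have the same branch points of odd order are related by such a transformation, of finite propagation.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The theorem of Burchnall and Chaundy \cite{BC23} starts from a commutation relation and ends with a curve. If a differential expression $P$ of odd order commutes with $L=-d^2/dx^2+V$, then, after a polynomial in $L$ has been subtracted from $P$, one has $P^2=R(L)$ for a polynomial $R$. For the resulting correspondence between commutative algebras and algebraic curves see \cite{Kr77}, \cite{KLSS}, and for its versions for banded matrices and fractional differential operators see \cite{MM79}, \cite{CHIY}. Curves of infinite genus entered the subject by another route, the spectral theory of periodic and almost periodic operators \cite{MT76}, \cite{Le87}, \cite{SY95}, \cite{Sc96}.

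Gesztesy \cite{Ge01} brought the two lines together. He assumes a diagonal Green's function of the form $F_\infty(z,x)/(2y)$, $y^2=R_\infty(z)$, where $F_\infty$ and $R_\infty$ are infinite products subject to summability and asymptotic conditions. He shows that the formal expression
\begin{equation}\label{Pinf}
P_\infty=F_\infty(L,x)\frac{d}{dx}-\frac12F_{\infty,x}(L,x)
\end{equation}
satisfies $[P_\infty,L]=0$ and $P_\infty^2=R_\infty(L)$ on each space $\ker(L-z)$. Extending the finite genus results of Ehlers and Kn\"orrer \cite{EK82} and of \cite{GH00}, he then proves that one Darboux transformation at $z_0$ multiplies $R_\infty$ by $(z-z_0)^2$, $1$, or $(z-z_0)^{-2}$, and he determines which case occurs.

In that theory the curve is a hypothesis. Commutativity on the spaces $\ker(L-z)$ cannot produce it, because for every $V$ a product of two solutions of $L\psi=z\psi$, entire in $z$, can be used in place of $F_\infty$. Our guiding observation is that the missing condition is finite propagation,
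\begin{equation}\label{prop}
\supp(Pf)\subseteq\supp f+[-\tau,\tau].
\end{equation}
Differential expressions satisfy \eqref{prop} with $\tau=0$, and translation by a period $\omega$ of $V$ satisfies it with $\tau=\omega$. Let $\cC(L)$ be the algebra of continuous operators of finite propagation that commute with $L$. Our results are as follows.

\smallskip
(a) For every complex $V\in C(\R)$, with no condition at infinity, $\cC(L)$ is commutative, and each of its elements satisfies an operator identity $(P-A(L))^2=R(L)$ with entire $A$ and $R$. If $\cC(L)$ contains more than functions of $L$, it is an algebra of functions on a canonical irreducible curve $y^2=R_L(z)$. The product representations and the expansion of the Green's function (on almost every ray) are now conclusions (Theorem~\ref{tBC}).

(b) The infimum $\tau(L)$ of the propagations of the elements of $\cC(L)$ that are not functions of $L$ is
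\begin{equation}\label{main}
\tau(L)=\frac{\pi}{2}D(R_L).
\end{equation}
Here $D(R_L)$ is the Beurling--Malliavin density of $\{\pm E_m^{1/2}\}$, and the $E_m$ are the zeros of $R_L$. This replaces the classical fact that the least odd order of a commuting expression is the number of the $E_m$.

(c) For the potentials of \cite{Ge01} on $\R$, some nonzero multiple $h(L)P_\infty$ belongs to $\cC(L)$ if and only if $D(R_\infty)<\infty$ (Theorem~\ref{tExist}). For real $V$ bounded below, $\cC(L)$ is nontrivial if and only if $L$ is reflectionless with band edges of finite density (Theorem~\ref{tReal}).

(d) A single formula gives the change of the curve under a Darboux-type transformation of any order, finite or infinite, without growth assumptions (Theorem~\ref{tLocal}). The theorem of \cite[Sect.~4]{Ge01} is its first-order case. Conversely, two potentials as in (a) are related by a transformation of finite propagation if and only if their curves have the same branch points of odd order (Theorem~\ref{tClass}).

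(e) Two such potentials that agree on an interval longer than $\tau(L)+\tau(\hat L)$ agree everywhere (Theorem~\ref{tFW}). For periodic functions this goes back to Fine and Wilf \cite{FW65}.

\smallskip
Apart from \cite{Ge01}, the closest earlier work known to us is that of Remling \cite[Sect.~2]{Re19}. He shows that a self-adjoint problem whose Weyl functions are fixed by a nontrivial real entire $SL_2$-valued function is reflectionless, with band edges that do not accumulate. One implication of Theorem~\ref{tReal} ends with a version of that statement. Beurling--Malliavin theory has been applied to inverse problems on a finite interval, see \cite{Ho05}, \cite{MP16}. The device of proving that an entire function vanishes by making it exponentially small on a ray is familiar from the local Borg--Marchenko theorem \cite{Be01}. To our knowledge the algebra $\cC(L)$ has not been determined before.

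Section~\ref{s2} sets up a symbol calculus and proves the basic estimate. Section~\ref{s3} constructs the curve and decides when it exists. Section~\ref{s4} treats Darboux-type transformations. The time-dependent KdV hierarchy is not considered.

\section{Operators of finite propagation}\label{s2}

We first recall what is needed about entire functions. Throughout, $z=k^2$ and $\kappa=\Im k$. For $\tau\ge0$ let $\cA_\tau$ be the space of entire functions $f$ such that
\[
|f(k^2)|\le C(1+|k|)^pe^{\tau|\kappa|},\qquad k\in\C,
\]
for some $C$ and $p$. Put $\cA=\bigcup_\tau\cA_\tau$ and note that $\cA_0=\C[z]$. For $0\ne f\in\cA$ let $\sigma(f)\ge0$ be the exponential type of $f(k^2)$. A matrix belongs to $\cA_\tau$ if its entries do, and its type $\sigma$ is the largest type of an entry. A \emph{ray} is a half-line $\arg k=\theta$ with $0<\theta<\pi$. Along a given ray we write
\[
\chi(X)=\limsup_{k\to\infty}\kappa^{-1}\log\|X\|.
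\]
We use three classical results.

\smallskip
\noindent(F1) \cite[Chs.~6--8]{Bo54}. Let $0\ne f\in\cA$. Then $f\in\cA_{\sigma(f)}$, $f$ has $O(r^{1/2})$ zeros in $|z|\le r$, and $\log|f(k^2)|\in L^1(\R;(1+k^2)^{-1}dk)$. On every ray $\chi(f)=\sigma(f)$. On almost every ray the upper limit is a limit (Ahlfors--Heins); we call such rays \emph{regular} for $f$. In particular, $\sigma(fg)=\sigma(f)+\sigma(g)$.

\smallskip
\noindent(F2) \cite{BM62}. If $\Phi$ is entire of exponential type and $\log^+|\Phi|\in L^1(\R;(1+k^2)^{-1}dk)$, there are entire functions $\Theta\not\equiv0$ of arbitrarily small exponential type such that $\Theta$ and $\Theta\Phi$ are bounded on $\R$.

\smallskip
\noindent(F3) \cite{BM67}; see also \cite{Re77}, \cite{Ko92}. For an entire $f\not\equiv0$ let $\Lambda$ be the sequence of nonzero zeros of $f(k^2)$, with multiplicities. If $\sum_\Lambda|\Im(1/\lambda)|=\infty$, put $D(f)=\infty$. Otherwise let $\Lambda^*$ consist of the numbers $1/\Re(1/\lambda)$ with $\lambda\in\Lambda$, $\Re\lambda\ne0$. Let $D(f)$ be the supremum of those $\delta\ge0$ for which there are disjoint bounded intervals $I_j\subset\R$ with
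\[
\sum_j\frac{|I_j|^2}{1+\operatorname{dist}(0,I_j)^2}=\infty,\qquad \#(\Lambda^*\cap I_j)\ge\delta|I_j|\ \text{ for all }j.
\]
Then $\pi D(f)$ is the infimum of the exponential types of the nonzero entire functions that are square integrable on $\R$ and vanish on $\Lambda$. Clearly $D(f^2)=2D(f)$.

\begin{lemma}\label{lEntire}
Let $f\not\equiv0$ be entire.

{\rm(i)} If $vf\in\cA$ for some $0\ne v\in\cA$, then for every $\varepsilon>0$ there is $0\ne\eta\in\cA_\varepsilon$ with $\eta f\in\cA$. The same holds for matrix-valued $f$.

{\rm(ii)} $\pi D(f)=\inf\{\sigma(hf)\mid h\not\equiv0\text{ entire},\ hf\in\cA\}$, where $\inf\emptyset=\infty$.
\end{lemma}

\begin{proof}
(i) An entire quotient of functions of exponential type is of exponential type, so by (F1) we may apply (F2) to $f(k^2)$. Take $\eta(k^2)=\Theta(k)\Theta(-k)$. For a matrix, multiply the functions $\eta$ belonging to the entries.

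(ii) Polynomial growth is turned into square integrability by a power of $k^{-1}\sin\varepsilon k$, and a zero at the origin is supplied by a power of $k$. If $f(k^2)$ divides $\Phi(k)\not\equiv0$, it divides the even functions $\Phi(k)+\Phi(-k)$ and $(\Phi(k)-\Phi(-k))/k$, one of which is nonzero. So (ii) restates (F3).
\end{proof}

\begin{hypothesis}\label{hV}
The functions $V,\hat V\colon\R\to\C$ are continuous, $L=-d^2/dx^2+V$, and $\hat L=-d^2/dx^2+\hat V$.
\end{hypothesis}

This is assumed from now on. A hat marks objects belonging to $\hat L$. Let $\cE(L)$ be the space of functions $f$ such that $f,Lf,L^2f,\dots$ all lie in $C^2(\R)$, with the seminorms $\max_{|x|\le a}|L^nf(x)|$. For smooth $V$ this is $C^\infty(\R)$ with its usual topology.

An \emph{intertwiner} is a continuous linear map $S\colon\cE(L)\to\cE(\hat L)$ with $SL=\hat LS$. Its \emph{propagation} is the least $\tau\in[0,\infty]$ for which \eqref{prop} holds for all $f$. Thus $\cC(L)$ consists of the intertwiners of finite propagation from $L$ to itself.

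Put $U=\left(\begin{smallmatrix}0&1\\V-z&0\end{smallmatrix}\right)$, and let $Y(z,x,x_0)=\left(\begin{smallmatrix}c&s\\c_x&s_x\end{smallmatrix}\right)$ solve $Y_x=UY$, $Y(z,x_0,x_0)=I$. As is well known, $Y(\cdot,x,x_0)\in\cA_{|x-x_0|}$. An intertwiner maps $\ker(L-z)$ into $\ker(\hat L-z)$, and we define its \emph{symbol} $\sS$ by
\[
\begin{pmatrix}S\psi\\(S\psi)'\end{pmatrix}(x)=\sS(z,x)\begin{pmatrix}\psi\\ \psi'\end{pmatrix}(x),\qquad\psi\in\ker(L-z).
\]
Symbols multiply under composition. They satisfy
\begin{equation}\label{Lax}
\sS_x=\hat U\sS-\sS U,\quad\text{that is,}\quad \sS(z,x)=\hat Y(z,x,x_0)\sS(z,x_0)Y(z,x_0,x).
\end{equation}
A solution of \eqref{Lax} that lies in $\cA$ for one $x$ does so for all $x$, but its type may grow like $2|x|$.

\begin{lemma}\label{lSymbol}
The map $S\mapsto\sS$ is a bijection from the intertwiners onto the solutions of \eqref{Lax} with $\sS(\cdot,0)\in\cA$. The propagation of $S$ is at most $\tau$ if and only if $\sS(\cdot,x)\in\cA_\tau$ for every $x\in\R$.
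\end{lemma}

\begin{proof}
Let $L_0=-d^2/dx^2$ and fix $x_0$. By \cite[Sect.~1.2]{Ma86} there is a continuous kernel $K$ such that
\[
(T_{x_0}f)(x)=f(x)+\int_{2x_0-x}^xK(x,t)f(t)\,dt
\]
maps $e^{ik(x-x_0)}$ to the solution of $L\psi=k^2\psi$ with the same Cauchy data at $x_0$. As a Volterra operator, $T=T_{x_0}$ is an automorphism of $C([x_0-a,x_0+a])$ for each $a$. In particular, $f$ vanishes on such an interval if and only if $Tf$ does.

The exponentials span a dense subspace of $C^2(\R)$. Hence for every $f\in C^2(\R)$ the function $Tf$ solves $LTf=TL_0f$ and has the Cauchy data of $f$ at $x_0$. Conversely, let $g\in\cE(L)$, and let $f$ solve $L_0f=T^{-1}Lg$ with the Cauchy data of $g$. Then $Tf=g$, and by induction $f\in C^\infty(\R)$. So $T$ is a topological isomorphism of $C^\infty(\R)$ onto $\cE(L)$ with $TL_0=LT$. It follows that the spaces $\ker(L-z)$ span a dense subspace of $\cE(L)$, so an intertwiner is determined by its symbol.

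For an intertwiner $S$, the functionals $\ell_1(f)=(STf)(x_0)$ and $\ell_2(f)=(STf)'(x_0)$ are distributions of compact support, and
\[
\ell_j\big(e^{ik(\cdot-x_0)}\big)=\sS_{j1}(k^2,x_0)+ik\,\sS_{j2}(k^2,x_0).
\]
By the support property of $T$, the propagation of $S$ is at most $\tau$ if and only if, for every $x_0$, both $\ell_j$ are supported in $[x_0-\tau,x_0+\tau]$. Apply the Paley--Wiener--Schwartz theorem and separate the even and odd parts in $k$. This gives $\sS(\cdot,x_0)\in\cA$, as well as the last assertion of the lemma.

Finally, let $X\in\cA$ be a $2\times2$ matrix. For $h\in\cA$ let $h(L_0)$ be convolution with the distribution whose Fourier transform is $h(k^2)$. With $f_e$, $f_o$ the even and odd parts of $f$, put
\[
S_0f=X_{11}(L_0)f_e+X_{12}(L_0)f_o'+X_{21}(L_0)\int_0^xf_e(t)\,dt+X_{22}(L_0)f_o .
\]
Then $S_0$ commutes with $L_0$, and $\hat T_0S_0T_0^{-1}$ is an intertwiner whose symbol at $x=0$ is $X$.
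\end{proof}

For $h\in\cA$ we write $h(L)$ for the element of $\cC(L)$ with symbol $h(z)I$. These operators form the subalgebra $\cA(L)$ of \emph{functions of $L$}. By Lemma~\ref{lSymbol}, the algebra of all continuous operators commuting with $L$ is the full algebra of $2\times2$ matrices over $\cA$, whatever $V$ is. A locality condition such as \eqref{prop} is therefore indispensable.

If $\hat V=V$, the trace and determinant of a solution of \eqref{Lax} do not depend on $x$. Writing out \eqref{Lax}, one finds that a traceless solution has the form
\begin{equation}\label{M}
M=\begin{pmatrix}-F_x/2&F\\-H&F_x/2\end{pmatrix},\qquad H=\tfrac12F_{xx}+(z-V)F,
\end{equation}
and that $M^2=R(z)I$, where
\begin{equation}\label{R}
R=\tfrac14F_x^2-\tfrac12FF_{xx}+(V-z)F^2 .
\end{equation}
Thus $M$ is the matrix of \eqref{Pinf} on $\ker(L-z)$, with $F$ in place of $F_\infty$. The second form of \eqref{Lax} gives
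\begin{equation}\label{three}
F(z,x')=c^2F(z,x)+cs\,F_x(z,x)+s^2H(z,x),
\end{equation}
where $c=c(z,x',x)$ and $s=s(z,x',x)$. So the functions $F(z,\cdot)$ that occur are exactly the linear combinations of products of two elements of $\ker(L-z)$.

We turn to the basic estimate. Fix $a>0$ and a ray. On $[-a,a]$ the equation $L\psi=k^2\psi$ has the solutions $\psi_\pm=e^{\pm ikx}u_\pm$, where
\[
u_\pm(x)=1\pm\int_x^{\pm a}\frac{e^{2ik|t-x|}-1}{2ik}V(t)u_\pm(t)\,dt .
\]
Iteration gives $u_\pm=1+O(1/k)$. Since $u_\pm'(x)=-\int_x^{\pm a}e^{2ik|t-x|}V(t)u_\pm(t)\,dt$ and $V$ is continuous, we obtain $u_\pm'=O(1/k)$ and
\begin{equation}\label{phi}
\phi_\pm:=\frac{\psi_\pm'}{\psi_\pm}=\pm\Big(ik+\frac{V(x)}{2ik}\Big)+o(1/k)\quad\text{uniformly for }|x|\le a/2 .
\end{equation}
Let $\Psi$ be the matrix with columns $(\psi_+,\psi_+')^\top$ and $(\psi_-,\psi_-')^\top$. Then, uniformly on $[-a,a]$,
\begin{equation}\label{N}
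\Psi=N\diag(e^{ikx},e^{-ikx}),\qquad N=N_0\big(I+O(1/k)\big),\qquad N_0=\begin{pmatrix}1&1\\ik&-ik\end{pmatrix}.
\end{equation}
If $\sS$ solves \eqref{Lax} on $[-a,a]$, its \emph{reduced matrix} $B=\hat\Psi^{-1}\sS\Psi$ is independent of $x$, and
\begin{equation}\label{B}
\sS(z,x)=\hat N(k,x)\begin{pmatrix}B_{11}&B_{12}e^{2ikx}\\B_{21}e^{-2ikx}&B_{22}\end{pmatrix}N(k,x)^{-1}.
\end{equation}

\begin{lemma}\label{lBasic}
If $\sS$ solves \eqref{Lax} on $[-a,a]$ and $\sS(\cdot,\pm a)\in\cA_\tau$, then on every ray
\[
\chi(B_{11}),\ \chi(B_{22})\le\tau,\qquad \chi(B_{12}),\ \chi(B_{21})\le\tau-2a .
\]
\end{lemma}

\begin{proof}
The matrices $N^{\pm1}$ and $\hat N^{\pm1}$ are $O(|k|)$. So the middle factor in \eqref{B} has $\chi\le\tau$ at $x=\pm a$. Use $x=-a$ for $B_{12}$ and $x=a$ for $B_{21}$.
\end{proof}

\section{The Burchnall--Chaundy curve}\label{s3}

For an operator of finite propagation, $a$ may be taken arbitrarily large in Lemma~\ref{lBasic} while $\tau$ stays fixed. The next three lemmas draw the consequences.

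\begin{lemma}\label{lComm}
Let $M_1$, $M_2$ solve \eqref{Lax} with $\hat V=V$ on $[-a,a]$, and let $M_j(\cdot,x)\in\cA_{\tau_j}$ there. If $2a>\tau_1+\tau_2$, then $[M_1,M_2]=0$ on $[-a,a]$.
\end{lemma}

\begin{proof}
Every term in the commutator of the two reduced matrices contains an off-diagonal factor. Hence $\chi([M_1,M_2](\cdot,0))\le\tau_1+\tau_2-2a<0$. By (F1) the commutator vanishes at $x=0$, and by \eqref{Lax} it vanishes on $[-a,a]$.
\end{proof}

\begin{lemma}\label{lDet}
The symbol of a nonzero intertwiner of finite propagation satisfies $\det\sS\not\equiv0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the propagation and take $a>\tau$. Consider
\begin{align*}
Z_\pm(z)&=\hat Y(z,\pm a/2,\mp a/2)\,\sS(z,\mp a/2)\\
&=\hat N(k,\pm a/2)\begin{pmatrix}B_{11}e^{\pm ika}&B_{12}\\B_{21}&B_{22}e^{\mp ika}\end{pmatrix}N(k,\mp a/2)^{-1}.
\end{align*}
Both matrices are nonzero and lie in $\cA$. On a ray that is regular for a nonzero entry of each, $\chi(\min\{\|Z_+\|,\|Z_-\|\})\ge0$.

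If $\det\sS\equiv0$, then $B_{11}B_{22}=B_{12}B_{21}$, so $\chi(\min\{|B_{11}|,|B_{22}|\})\le\tau-2a$. Estimate $Z_+$ at the points where $|B_{22}|\le|B_{11}|$ and $Z_-$ at the others. This gives $\chi(\min\{\|Z_+\|,\|Z_-\|\})\le\tau-a<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lAsym}
Let $M\ne0$ be a traceless symbol of an element of $\cC(L)$, written as in \eqref{M}. Then $R\not\equiv0$. On every ray regular for $R$ there is a continuous branch $y$ of $R^{1/2}$, for large $|k|$, such that
\begin{equation}\label{Green}
\frac{F(z,x)}{2y}=\frac{i}{2k}+\frac{iV(x)}{4k^3}+o(k^{-3})
\end{equation}
locally uniformly in $x$. For all sufficiently large $a$ one has $B_{11}=-y(1+o(1))$. Moreover,
\begin{equation}\label{types}
\sigma(M(\cdot,x))=\sigma(F(\cdot,x))=\sigma(R)/2,\qquad x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lDet}, $R=-\det M\not\equiv0$. On a regular ray $\chi(1/R)=-\sigma(R)\le0$. Let $a$ exceed the propagation $\tau$. Since $B_{22}=-B_{11}$ and $B_{11}^2=R-B_{12}B_{21}$, Lemma~\ref{lBasic} gives $B_{11}=-y(1+O(e^{-\delta\kappa}))$ for some $\delta>0$ and some branch $y$. For $|x|\le a/2$ the off-diagonal entries in \eqref{B} have $\chi\le\tau-a<0$, uniformly in $x$. After decreasing $\delta$ we get
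\begin{equation}\label{Masym}
M(z,x)=-y\big(N\diag(1,-1)N^{-1}+O(e^{-\delta\kappa})\big).
\end{equation}
The $(1,2)$ entry of $N\diag(1,-1)N^{-1}$ is $2/(\phi_+-\phi_-)$, so \eqref{phi} gives \eqref{Green} for $|x|\le a/2$. The case $x=0$ shows that the branch does not depend on $a$. Finally, \eqref{types} follows from \eqref{Green}, \eqref{Masym}, and (F1).
\end{proof}

We call $V$ a \emph{Burchnall--Chaundy potential} if $\cC(L)\ne\cA(L)$. In that case $\tau(L)$ denotes the infimum of the propagations in $\cC(L)\setminus\cA(L)$. A solution of \eqref{Lax} is \emph{primitive} if it is entire in $z$ and is not the zero matrix for any $z$. By \eqref{Lax} this condition does not depend on $x$.

\begin{theorem}\label{tBC}
Assume Hypothesis~\ref{hV}.

{\rm(i)} The algebra $\cC(L)$ is commutative and has no zero divisors. If $P\in\cC(L)$ has propagation $\tau$, there are $A\in\cA_\tau$ and $R\in\cA_{2\tau}$ such that
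\[
(P-A(L))^2=R(L)\quad\text{on }\cE(L).
\]

{\rm(ii)} Let $V$ be a Burchnall--Chaundy potential. There is a traceless primitive solution $M_L$ of \eqref{Lax}, of order at most $1/2$ in $z$ and unique up to a constant factor, such that the symbols of the elements of $\cC(L)$ are exactly
\begin{equation}\label{all}
AI+hM_L,\qquad A\in\cA,\quad h\text{ entire},\quad hM_L(\cdot,0)\in\cA .
\end{equation}
The associated functions $F_L(\cdot,x)$ and $R_L$ are products of genus zero, they satisfy \eqref{Green} on almost every ray, and $R_L$ has a zero of odd order. Thus $P\mapsto A+hy$ embeds $\cC(L)$ in the algebra of analytic functions on the irreducible curve $y^2=R_L(z)$.

{\rm(iii)} In the situation of {\rm(ii)}, for every $x_0\in\R$,
\[
\tau(L)=\pi D(F_L(\cdot,x_0))=\frac\pi2D(R_L).
\]
\end{theorem}

\begin{proof}
(i) Commutativity follows from Lemmas~\ref{lSymbol} and~\ref{lComm}, and the absence of zero divisors from Lemma~\ref{lDet}. Let $2A$ be the trace of the symbol of $P$. Then $P-A(L)$ has a traceless symbol $M$, and $M^2=RI$.

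(ii) Fix a traceless symbol $M\ne0$. Let $q$ be the genus zero product over the common zeros of the entries of $M(\cdot,0)$, with multiplicities. By (F1) it has order at most $1/2$. Hence $M_L=M/q$ is primitive and of order at most $1/2$, and Hadamard's theorem gives the product representations. Relation \eqref{Green} is unaffected by the division.

Commuting traceless $2\times2$ matrices are linearly dependent. So by (i) every traceless symbol is $hM_L$ for a scalar function $h$, which is entire because $M_L$ is primitive. Conversely, for any entire $h$,
\begin{equation}\label{ratio}
F(\cdot,x_0)\,hM_L(\cdot,x)=hF_L(\cdot,x_0)\,M(\cdot,x).
\end{equation}
If $0\ne hM_L(\cdot,0)\in\cA$, then $hM_L(\cdot,x)\in\cA$ for all $x$. Comparing types in \eqref{ratio} by means of \eqref{types}, we find
\begin{equation}\label{exact}
\sigma(hM_L(\cdot,x))=\sigma(hF_L(\cdot,x_0)),\qquad x\in\R .
\end{equation}
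By Lemma~\ref{lSymbol}, $hM_L$ is the symbol of an operator with exactly this propagation. This proves \eqref{all}. Two choices of $M_L$ differ by a zero-free entire factor of order at most $1/2$, that is, by a constant.

If all zeros of $R_L$ had even order, then $R=w^2$ with $w$ entire, and hence $w\in\cA$. The nonzero symbol $M-wI$ would have determinant zero, contrary to Lemma~\ref{lDet}.

(iii) Passing to the traceless part does not increase the propagation. So \eqref{exact} and Lemma~\ref{lEntire}\,(ii) give $\tau(L)\ge\pi D(F_L(\cdot,x_0))$. Conversely, let $0\ne hF_L(\cdot,x_0)\in\cA_\tau$. By \eqref{ratio} and Lemma~\ref{lEntire}\,(i), there is $0\ne\eta\in\cA_\varepsilon$ with $\eta hM_L(\cdot,0)\in\cA$. Then \eqref{exact} yields $\tau(L)\le\tau+\varepsilon$, and the first equality follows.

For the second one we use
\[
F(\cdot,x_0)^2\,hR_L=R\,hF_L(\cdot,x_0)^2,\qquad \sigma(F(\cdot,x_0)^2)=\sigma(R).
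\]
If one of the functions $hR_L$ and $hF_L(\cdot,x_0)^2$ lies in $\cA_\tau$, then Lemma~\ref{lEntire}\,(i) puts the other in $\cA_{\tau+\varepsilon}$ after multiplication by some $0\ne\eta\in\cA_\varepsilon$. Hence $D(R_L)=D(F_L(\cdot,x_0)^2)=2D(F_L(\cdot,x_0))$.
\end{proof}

\begin{remark}\label{rPeriodic}
Propagation zero means a polynomial symbol, that is, a differential expression. So the case $\tau=0$ of (i) is the classical theorem. If $V$ has period $\omega$, then $(Pf)(x)=(f(x+\omega)-f(x-\omega))/2$ defines an element of $\cC(L)$. Its symbol is the traceless part of the monodromy matrix, so that $F=s(z,x+\omega,x)$ and $R=\Delta^2-1$, where $\Delta$ is the Floquet discriminant. Thus every continuous periodic potential is a Burchnall--Chaundy potential, with $\tau(L)\le\omega$.
\end{remark}

Next we decide when the formal expression \eqref{Pinf} gives rise to an operator.

\begin{hypothesis}\label{hF}
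The functions $R\not\equiv0$ and $F(\cdot,x)$, $x\in\R$, are entire of finite order, and the following holds.

{\rm(i)} For $z$ in some nonempty open set, $F(z,\cdot)$ is a linear combination of products of two elements of $\ker(L-z)$ and satisfies \eqref{R}.

{\rm(ii)} For each $x$, the quotient $F(k^2,x)^2/R(k^2)$ is polynomially bounded in some region $|\kappa|\ge\kappa_x$.
\end{hypothesis}

\begin{theorem}\label{tExist}
Assume Hypothesis~\ref{hF}. Then the matrix $M$ in \eqref{M} extends to an entire solution of \eqref{Lax}. Some nonzero entire multiple of $M$ is the symbol of an element of $\cC(L)$ if and only if $D(R)<\infty$. In that case $M=qM_L$ and $R=q^2R_L$ with $q$ entire.
\end{theorem}

\begin{proof}
Regard \eqref{three} at $x'=x+t_1$ and $x'=x+t_2$ as a linear system for $F_x(z,x)$ and $H(z,x)$. Its determinant is
\[
\delta(z)=s(z,x+t_1,x)\,s(z,x+t_2,x)\,s(z,x+t_2,x+t_1).
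\]
Cramer's rule extends $F_x(\cdot,x)$ and $H(\cdot,x)$ meromorphically to $\C$. There are no poles, because for any given $z_0$ one has $\delta(z_0)\ne0$ when $t_1,t_2$ are small, distinct, and nonzero. Equations \eqref{Lax} and $M^2=RI$ persist by analytic continuation.

If $hM\ne0$ is a symbol, then $h^2R\in\cA$, and so $D(R)<\infty$. Conversely, let $0\ne h_1R\in\cA_\tau$ and put $h=h_1F(\cdot,0)$. For each $x$ the function $hF(\cdot,x)$ has finite order. By Hypothesis~\ref{hF}\,(ii) it is bounded by $C|k|^p|h_1R|$ outside a horizontal strip in the $k$-plane. The Phragm\'en--Lindel\"of principle in the strip gives $hF(\cdot,x)\in\cA_\tau$. Here we may assume $F(\cdot,0)\not\equiv0$, after a translation in $x$, since $R\not\equiv0$.

Cramer's rule with $t_1=1$, $t_2=-1$ now shows that $\delta\,hM(\cdot,x)\in\cA_{\tau+4}$, where $0\ne\delta\in\cA$ depends on $x$. By Lemma~\ref{lEntire}\,(i) there is $0\ne\eta\in\cA_1$ such that $\eta hM(\cdot,x)\in\cA$ for $x=0$, and hence for all $x$. Since types add and are nonnegative, $\eta hM(\cdot,x)\in\cA_{\tau+5}$ for all $x$. So $\eta hM$ is the symbol of an element of $\cC(L)$. By Theorem~\ref{tBC}, $M=qM_L$ with $q$ meromorphic, and $q$ is entire because $M_L$ is primitive.
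\end{proof}

\begin{remark}\label{rSource}
The potentials of \cite[Hypotheses~3.1 and~3.2]{Ge01}, taken on all of $\R$, satisfy Hypothesis~\ref{hF}. Indeed, $F_\infty$ and $R_\infty$ are products of genus zero that satisfy \eqref{R} and the third-order equation for products of solutions, so only (ii) needs checking. There $F_\infty(\cdot,x)$ has zeros $\mu_j(x)$, the $|E_m|$ are nondecreasing, $\Re E_m\to\infty$, and $\Im E_m\to0$. It is also assumed that
\[
\alpha_j=E_{2j-1}+E_{2j}-2\mu_j(x)\quad\text{and}\quad \gamma_j=(\mu_j(x)^2-E_{2j-1}E_{2j})/E_{2j}
\]
are absolutely summable. This forces $E_{2j-1}/E_{2j}\to1$. One has
\[
\frac{F_\infty(z,x)^2}{R_\infty(z)}=\frac1{E_0-z}\prod_j\Big(1+\frac{\alpha_jz+\gamma_jE_{2j}}{(E_{2j-1}-z)(E_{2j}-z)}\Big).
\]
As $\Im E_m^{1/2}$ is bounded, $|E_m-k^2|\ge\max\{|k|,|E_m|^{1/2}\}$ for all $m$ once $|\kappa|$ is large. The product is therefore bounded there.
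\end{remark}

For real potentials the answer can be read off from spectral data. Let $V$ be real and bounded below, and let $\spec(L)$ be the spectrum of the self-adjoint realization of $L$ in $L^2(\R)$. Let $w_\pm(z,\cdot)$ be the solutions that are square integrable at $\pm\infty$, with $w_\pm(z,0)=1$, and put $m_\pm(z,x)=w_\pm'/w_\pm$. The diagonal Green's function is $g=1/(m_--m_+)$, and $\pm m_\pm$ and $g$ are Herglotz functions of $z$. One calls $L$ \emph{reflectionless} if $m_+(\lambda+i0,x)=\overline{m_-(\lambda+i0,x)}$ for almost every $\lambda\in\spec(L)$. This condition does not depend on $x$.

\begin{theorem}\label{tReal}
A real continuous $V$ that is bounded below is a Burchnall--Chaundy potential if and only if the following three conditions hold.

{\rm(i)} $\spec(L)=\bigcup_{j\ge0}[E_{2j},E_{2j+1}]$, where $E_0\le E_1<E_2\le E_3<\cdots$ either tends to infinity or terminates, the last band then being $[E_{2n},\infty)$.

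{\rm(ii)} $L$ is reflectionless.

{\rm(iii)} The sequence $\{\pm E_m^{1/2}\}$ has finite density $D$ in the sense of {\rm(F3)}.

\noindent In this case the zeros of $R_L$ are exactly the $E_m$, and $\tau(L)=\pi D/2$.
\end{theorem}

\begin{proof}
The spaces $\cA_\tau$, and hence the densities, are invariant under translations in $z$. So we may assume $V\ge1$. The Herglotz measures of $\pm m_\pm$ and $g$ are then supported in $[1,\infty)$. Consequently these functions are analytic off $[1,\infty)$ and, for fixed $x$, are $O(|z|^2)$ in $|\kappa|\ge1$.

\emph{Necessity.} Let $M\ne0$ be a traceless symbol with propagation $\tau$. Since $\overline{M(\bar z,x)}$ is also a symbol, we may take $M$ real for real $z$. Up to sign, the function
\[
Q(z)=w_+(z,x)^2\,\big(Fm_+^2-F_xm_++H\big)(z,x)
\]
is the Wronskian of $w_+$ and its image under $M$, so it does not depend on $x$. Taking $x=0$ shows that $k^{-p}e^{i\tau k}Q(k^2)$ is bounded in $\kappa\ge1$ for some $p$. Comparison with $V=0$ gives $m_+(-\kappa^2,x)\le-\kappa$, whence $0<w_+(-\kappa^2,a)\le e^{-\kappa a}$. Taking $x=a$ we find
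\[
Q(-\kappa^2)=O\big(e^{(\tau+1-2a)\kappa}\big)\quad\text{for every }a>0 .
\]
A bounded analytic function in a half-plane that decays faster than every exponential along the normal direction vanishes identically. So $Q=0$, which means that $(1,m_+)^\top$ is an eigenvector of $M$. The same holds for $m_-$. The two eigenvectors are independent, so their eigenvalues are opposite. Thus there is an analytic branch $y$ of $R^{1/2}$ on $\C\setminus[1,\infty)$ with
\[
m_\pm=\frac{F_x/2\mp y}{F},\qquad g=\frac F{2y}.
\]

Consider a real open interval free of zeros of $R$. If $R>0$ there, then $g(\cdot,x)$ continues analytically across it with real values, for every $x$, so the interval lies in the resolvent set. If $R<0$, then $g(\lambda+i0,0)$ is nonreal off a discrete set, so the interval lies in the spectrum, and $m_+=\overline{m_-}$ on it. This proves (i) and (ii). Every $E_m$ is a zero of $R$. At an isolated point of the spectrum the zero is at least double, since $R>0$ on both sides. As $R\in\cA$, (iii) follows.

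\emph{Sufficiency.} By (iii), the $E_m$ are among the zeros of a function in $\cA$. So $R(z)=\prod_m(1-z/E_m)$ converges and has order at most $1/2$. We use the standard exponential representation of $g$ (cf.\ \cite{Cr89}),
\[
g(z,x)=g(0,x)\exp\int_{E_0}^\infty\Big(\frac1{\lambda-z}-\frac1\lambda\Big)\xi(\lambda,x)\,d\lambda,\qquad \xi=\frac1\pi\arg g(\lambda+i0,x).
\]
By (ii), $\xi=1/2$ almost everywhere on the spectrum. In the $j$th gap $g$ is real and increasing. So there is $\mu_j(x)\in[E_{2j-1},E_{2j}]$ such that, in this gap, $\xi=1$ to its left and $\xi=0$ to its right. Integration gives
\[
g=\frac F{2R^{1/2}},\qquad F(z,x)=2g(0,x)\prod_j\big(1-z/\mu_j(x)\big).
\]
Now $g$ is the product $w_+w_-$ divided by the Wronskian, which implies \eqref{R}, and $F^2/R=4g^2$ is polynomially bounded in $|\kappa|\ge1$. Hypothesis~\ref{hF} is satisfied. By Theorem~\ref{tExist}, $V$ is a Burchnall--Chaundy potential, and $F=qF_L$, $R=q^2R_L$.

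A zero $z_0$ of $q$ would be a double zero of $R$, that is, an isolated eigenvalue. But then $F(z_0,\cdot)=0$, so $g(\cdot,x)$ would be regular at $z_0$ for every $x$, which is impossible. Hence $q$ has no zeros, and Theorem~\ref{tBC}\,(iii) completes the proof.
\end{proof}

\begin{remark}
Let $1\le\lambda_1<\lambda_2<\cdots$ have $\inf_j(\lambda_{j+1}-\lambda_j)>0$, and remove from $[0,\infty)$ the gaps $(\lambda_j^2,\lambda_j^2+\varepsilon2^{-j})$, with $\varepsilon$ small. The resulting set is homogeneous and has finite total gap length. By \cite{SY95} it is the spectrum of bounded continuous reflectionless potentials. All of them are Burchnall--Chaundy potentials, however irregular the $\lambda_j$ are. For $\lambda_j=j^2$ one has $\tau(L)=0$. Then $L$ commutes with nontrivial operators of arbitrarily small propagation, but with no nontrivial differential expression.
\end{remark}

We have not determined which curves occur for complex $V$, nor whether the class of Burchnall--Chaundy potentials is preserved by the KdV flows.

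\section{Darboux-type transformations}\label{s4}

Let $L\psi_0=z_0\psi_0$, with $\psi_0\ne0$ on an interval, and put $\phi=\psi_0'/\psi_0$. The Darboux transformation $d/dx-\phi$ intertwines $L$ with the operator whose potential is $\hat V=V-2\phi'$. Its symbol is
\begin{equation}\label{Darboux}
\sS=\begin{pmatrix}-\phi&1\\ \phi^2+z_0-z&-\phi\end{pmatrix},\qquad\det\sS=z-z_0 .
\end{equation}
More generally, a \emph{Darboux-type transformation} is any entire solution $\sS$ of \eqref{Lax} with $\det\sS\not\equiv0$. Its order is the number of zeros of $\det\sS$, which may be infinite. We write $S$ for the induced map from $\ker(L-z)$ to $\ker(\hat L-z)$.

By Weierstrass' theorem, every nonzero meromorphic solution of \eqref{Lax} has a primitive scalar multiple, its \emph{primitive part}. This is unique up to a zero-free entire factor. The transform of a traceless solution $M$ for $V$ is the primitive part $\hat M$ of $\sS M\sS^{-1}$, which is a traceless solution for $\hat V$. It does not change if $\sS$ is replaced by its primitive part. The following theorem is local in $x$ and involves no growth conditions.

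\begin{theorem}\label{tLocal}
Let $V$ and $\hat V$ be continuous on an interval. Let $M$ be a traceless primitive solution for $V$ with $R\not\equiv0$, let $\sS$ be a primitive Darboux-type transformation, and let $\hat R=-\det\hat M$. Fix $z_0\in\C$, and let $n$, $\hat n$, $d$ be the orders of $R$, $\hat R$, $\det\sS$ at $z_0$.

There is a family $\psi(z,\cdot)\in\ker(L-z)$, analytic near $z_0$, with $\psi(z_0,\cdot)\not\equiv0$ and $S\psi=O((z-z_0)^d)$. For any such family let $\beta\in\{0,1,\dots,\infty\}$ be the order at $z_0$ of the $x$-independent function
\begin{equation}\label{W}
F\psi_x^2-F_x\psi\psi_x+H\psi^2 .
\end{equation}
Then
\begin{equation}\label{formula}
\hat n=\max\{n+2d-2\beta,\ n-2d,\ 0\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x$ and put $t=z-z_0$. Since $\sS$ is primitive, some column of the adjugate $\adj\sS$ is nonzero at $z_0$. It provides Cauchy data for a family $\psi$, because $\sS\adj\sS=(\det\sS)I$.

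Now let $u=(\psi,\psi_x)^\top$ for any admissible family, and choose an analytic vector $v$ with $\det(v,u)=1$. The vectors $\sS v$ and $t^{-d}\sS u$ are analytic, and their determinant $t^{-d}\det\sS$ is nonzero at $z_0$. In the bases $(v,u)$ and $(\sS v,t^{-d}\sS u)$ we have $\sS=\diag(1,t^d)$ and
\[
M=\begin{pmatrix}\alpha&b\\ \gamma&-\alpha\end{pmatrix},\qquad
\sS M\sS^{-1}=\begin{pmatrix}\alpha&t^{-d}b\\ t^d\gamma&-\alpha\end{pmatrix},\qquad R=\alpha^2+b\gamma .
\]
Here $b=\det(Mu,u)$ is the function \eqref{W}, a Wronskian of two solutions, so $\ord b=\beta$. Consequently $\hat n=n-2\nu$, where
\[
\nu=\min\{\ord\alpha,\ \beta-d,\ \ord\gamma+d\}.
\]
It remains to show that $\nu=\min\{n/2,\beta-d,d\}$.

Case (i): $\beta=0$. Both minima equal $-d$.

Case (ii): $\beta>0$ and $\ord\alpha=0$. Then $n=0$, and both minima equal $\min\{0,\beta-d\}$.

Case (iii): $\beta>0$ and $\ord\alpha>0$. Since $M$ is primitive, $\ord\gamma=0$, so that $\nu=\min\{\ord\alpha,\beta-d,d\}$. If $\beta>n$, then $\alpha^2=R-b\gamma$ gives $\ord\alpha=n/2$. If $\beta\le n$, then both $\ord\alpha$ and $n/2$ are at least $\beta/2\ge\min\{\beta-d,d\}$, and neither affects the minimum.
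\end{proof}

\begin{remark}
For \eqref{Darboux} one has $d=0$, and so $\hat n=n$, away from $z_0$. At $z_0$ one has $d=1$ and may take $\psi(z_0,\cdot)=\psi_0$. If $\psi_0$ is not an eigenvector of $M(z_0)$, then $\beta=0$ and $\hat n=n+2$. If it is an eigenvector, then $\beta\ge1$. In that case $R=\alpha^2+b\gamma$ shows that $\beta=1$ for $n=1$ and $\beta\ge2$ for $n\ge2$. Thus $\hat n=n$ for $n\le1$, and $\hat n=n-2$ for $n\ge2$. These alternatives are the five cases of the theorem in \cite[Sect.~4]{Ge01}, and of \cite{EK82}, \cite{GH00} in finite genus.
\end{remark}

We return to potentials on $\R$. The next lemma constructs transformations of finite propagation.

\begin{lemma}\label{lExtend}
Let $M$ and $\hat M$ be nonzero traceless symbols of elements of $\cC(L)$ and $\cC(\hat L)$ with the same function $R$. Suppose that $\hat F(z,0)/F(z,0)\to1$ on a ray regular for $R$. If $X\in\cA_\tau$ satisfies $\hat M(\cdot,0)X=XM(\cdot,0)$, then the intertwiner with $\sS(\cdot,0)=X$ has propagation at most $\tau$.
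\end{lemma}

\begin{proof}
We work on the given ray, with $a$ large. Let $B$, $\hat B$, $\Gamma$ be the reduced matrices of $M$, $\hat M$, $\sS$. Evaluation at $x=0$ gives $\chi(\Gamma)\le\tau$ and $\hat B\Gamma=\Gamma B$. The off-diagonal entries of this identity read
\begin{align*}
(B_{11}+\hat B_{11})\Gamma_{12}&=\Gamma_{11}B_{12}-\hat B_{12}\Gamma_{22},\\
(B_{11}+\hat B_{11})\Gamma_{21}&=\hat B_{21}\Gamma_{11}-\Gamma_{22}B_{21}.
\end{align*}
By assumption, Lemma~\ref{lAsym} selects the same branch $y$ for $M$ and $\hat M$. Hence $B_{11}+\hat B_{11}=-2y(1+o(1))$, and $\chi(1/y)=-\sigma(R)/2$. By \eqref{types} and Lemma~\ref{lBasic}, the off-diagonal entries of $B$ and $\hat B$ have $\chi\le\sigma(R)/2-2a$. Therefore
\begin{equation}\label{Gamma}
\chi(\Gamma_{12}),\ \chi(\Gamma_{21})\le\tau-2a .
\end{equation}
Now \eqref{B} gives $\chi(\sS(\cdot,x))\le\tau$ for $|x|\le a$, so $\sS(\cdot,x)\in\cA_\tau$ by (F1). Since $a$ is arbitrarily large, Lemma~\ref{lSymbol} applies.
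\end{proof}

\begin{theorem}\label{tClass}
Let $V$ be a Burchnall--Chaundy potential and let $\hat V\in C(\R)$. The following are equivalent.

{\rm(i)} There is a nonzero intertwiner of finite propagation from $L$ to $\hat L$.

{\rm(ii)} $\hat V$ is a Burchnall--Chaundy potential, and $R_L$ and $R_{\hat L}$ have the same set of zeros of odd order.

\noindent The symbol of every intertwiner as in {\rm(i)} is a Darboux-type transformation. The orders of $R_L$ and $R_{\hat L}$ at each point are related by \eqref{formula}, applied to its primitive part.
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{lDet}, $\det\sS\not\equiv0$. Since $U$ and $\hat U$ are traceless, $\det\sS$ is independent of $x$, and $\adj\sS$ solves \eqref{Lax} with $V$ and $\hat V$ interchanged. Let $M\ne0$ be a traceless symbol in $\cC(L)$. Then $\sS M\adj\sS$ is a nonzero traceless solution for $\hat V$, of type bounded in $x$. So $\hat V$ is a Burchnall--Chaundy potential, and $M_{\hat L}$ is a primitive part of $\sS M_L\sS^{-1}$. Thus $R_{\hat L}/R_L$ is the square of a meromorphic function. This proves (ii) and the final assertions.

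Assume (ii), and take nonzero traceless symbols $M$, $\hat M$ in $\cC(L)$, $\cC(\hat L)$. All zeros of $R\hat R$ have even order, so $R\hat R=w^2$ with $w\in\cA$. The symbols $wM$ and $R\hat M$ have the same determinant, so we may assume $R=\hat R$ from the start. On a ray regular for $R$, \eqref{Green} shows that $\hat F(z,0)/F(z,0)$ tends to $1$ or to $-1$. Changing the sign of $\hat M$ if necessary, we may assume that the limit is $1$. Then
\[
X=M(\cdot,0)+\hat M(\cdot,0)
\]
is nonzero, and at $x=0$ we have $\hat MX=\hat MM+RI=XM$. Lemma~\ref{lExtend} gives (i).
\end{proof}

\begin{remark}
By Theorem~\ref{tReal}, two real Burchnall--Chaundy potentials that are bounded below are intertwined with finite propagation if and only if their essential spectra coincide. By Remark~\ref{rPeriodic}, two complex periodic potentials, of any periods, are so intertwined if and only if their functions $\Delta^2-1$ have the same zeros of odd order.

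Transformations of infinite order cannot be avoided here. Take $V=0$, so that $R_L=-z$, and the Gasymov potential $\hat V=e^{2ix}$ (cf.\ \cite{Ga80}). The substitution $\zeta=e^{ix}$ turns $\hat L\psi=k^2\psi$ into Bessel's equation of order $k$. Over the period $\pi$ the Floquet multipliers are $e^{\pm i\pi k}$. For integer $k$ there is a logarithmic solution, so the monodromy matrix is never scalar. Hence $R_{\hat L}=-\sin^2(\pi z^{1/2})$. By Theorem~\ref{tClass}, an operator of finite propagation intertwines $L$ and $\hat L$. By \eqref{formula}, its determinant vanishes at every point $z=j^2$, $j\ge1$, so no finite chain of Darboux transformations does the same.
\end{remark}

Lemma~\ref{lExtend} also shows that a Burchnall--Chaundy potential is determined, among all such potentials, by a bounded piece.

\begin{theorem}\label{tFW}
If two Burchnall--Chaundy potentials $V$ and $\hat V$ agree on an interval of length greater than $\tau(L)+\tau(\hat L)$, then $V=\hat V$ on $\R$.
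\end{theorem}

\begin{proof}
Center the interval at $0$. Choose nonzero traceless symbols $M$ and $\hat M$ whose propagations add up to less than its length. By Lemma~\ref{lComm} they commute at $x=0$, so that $\hat F(z,0)M(z,0)=F(z,0)\hat M(z,0)$. After multiplying $M$ by $\hat F(\cdot,0)$ and $\hat M$ by $F(\cdot,0)$, we have $M(\cdot,0)=\hat M(\cdot,0)$. Lemma~\ref{lExtend}, with $X=I$ and $\tau=0$, shows that $\sS(z,x)=\hat Y(z,x,0)Y(z,0,x)$ is a polynomial in $z$ for each $x$.

Given $x$, take $a>|x|$ large. By \eqref{N}, $\Gamma=\hat N(k,0)^{-1}N(k,0)=I+O(1/k)$. Together with \eqref{Gamma} and \eqref{B} this gives
\[
\sS(z,x)=N_0\big(I+O(1/k)\big)N_0^{-1}
\]
on the ray. The first row of $\sS$ thus tends to $(1,0)$, and being polynomial it equals $(1,0)$. So every solution of $L\psi=z\psi$ solves $\hat L\psi=z\psi$, and $V=\hat V$.
\end{proof}

\begin{remark}
The length in Theorem~\ref{tFW} cannot be replaced by $c(\tau(L)+\tau(\hat L))$ with any $c<1$. Indeed, Fine and Wilf \cite{FW65} showed that for incommensurable $\omega$, $\hat\omega$ and any $\ell<\omega+\hat\omega$ there are distinct continuous functions of periods $\omega$ and $\hat\omega$ that agree on an interval of length $\ell$. For these, $\tau(L)+\tau(\hat L)\le\omega+\hat\omega$ by Remark~\ref{rPeriodic}.
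\end{remark}

\end{document}
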